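\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Every finitely presented group embeds in the group of a knotted torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus and bridge number of a smooth surface in $S^4$ constrain the fundamental group of its complement. We show that, already for tori of bridge number at most $15$, they do not constrain its subgroups: every finitely presented group occurs. The tori are obtained by attaching one tube to a connected sum of four twist-spun $2$-bridge knots. The same construction shows that every finitely presented group embeds in the fundamental group of a smooth homology $4$-sphere.
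\end{abstract}

\section{Introduction}

Meier and Zupan \cite{MZ} showed that a smooth closed surface $S\subset S^4$ can be encoded by three trivial tangles, forming a \emph{bridge trisection}. This gives two measures of the complexity of $S$, the bridge number and the Kirby-Thompson invariant \cite{BCTT}. At the bottom of the scale the surfaces are tame. Those of bridge number at most three are unknotted \cite{MZ}. Bridge number four is where the twist-spun $2$-bridge knots appear; it is studied by Aranda, Pongtanapaisan, Taylor and Zhang \cite{APTZ} and partially classified by Lewis-Monkman \cite{LM}.

It is natural to ask how much such measures say about the \defn{group} $\pi(S)=\pi_1(S^4\setminus S)$. The group of a spun knot is a classical knot group, and its subgroups are very restricted. At the other extreme, Gonz\'alez-Acu\~na, Gordon and Simon \cite{GGS} embed every finitely presented group in the group of a $3$-sphere in $S^5$, and such groups are groups of orientable surfaces in $S^4$ \cite{Simon}. That construction spends a handle on each excess relation, so the genus is large. We show that one handle is enough. Write $S_n(K)$ for the $n$-twist spin of a knot $K$, and $T_{2,p}$ for the $(2,p)$-torus knot.

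\begin{theorem}\label{thm_main}
Let $H$ be a finitely presented group. There is a smooth torus $T\subset S^4$, with a $(15,5)$-bridge trisection, such that $H$ embeds in $\pi(T)$. For every sufficiently large prime $p$, the torus can be obtained by attaching one tube to the $2$-knot
\[
J=S_2(T_{2,p})\,\#\,S_7(T_{2,3})\,\#\,S_{11}(T_{2,3})\,\#\,S_{13}(T_{2,3}).
\]
\end{theorem}

\begin{proof}
The embedding is Theorem \ref{thm_embedding}, and the torus is built in Corollary \ref{cor_torus}.
\end{proof}

\begin{corollary}\label{cor_universal}
There is a smooth torus in $S^4$, of bridge number at most $15$, whose group contains every finitely generated, recursively presented group. In particular, for each $g\geq1$, a finitely generated group embeds in the group of a smooth orientable surface of genus $g$ in $S^4$ if and only if it is recursively presented.
\end{corollary}

\begin{proof}
Higman \cite{Higman} proved that some finitely presented group contains all finitely generated, recursively presented groups. Apply Theorem \ref{thm_main} to it. Trivial tubes raise the genus without changing the group. Conversely, finitely generated subgroups of finitely presented groups are recursively presented.
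\end{proof}

Thus one torus has a group containing every finite group, free abelian groups of every finite rank, and a group with unsolvable word problem. No function of the genus, the bridge number and the Kirby-Thompson invariant bounds, for instance, the orders of torsion elements or the ranks of abelian subgroups of $\pi(S)$.

There is a parallel question for closed manifolds. For $n\geq 5$, Kervaire \cite{Kervaire} proved that a finitely presented group $G$ is the fundamental group of a smooth homology $n$-sphere exactly when $H_1(G)=H_2(G)=0$. Hausmann and Weinberger \cite{HW} showed that this fails for $n=4$: the Euler characteristic gives further obstructions. These obstructions disappear on passing to subgroups.

\begin{theorem}\label{thm_main_sphere}
Every finitely presented group embeds in the fundamental group of a smooth integral homology $4$-sphere. That fundamental group is also the group of a smooth $2$-sphere in $S^2\times S^2$ with trivial normal bundle.
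\end{theorem}

\begin{proof}
This is proven in Section \ref{section_spheres}.
\end{proof}

As far as we know, both theorems are new. The usual way to put a complicated group into a $4$-manifold is to thicken a presentation, and then each excess relation costs a summand $\Z^2$ in $H_2$. Gordon \cite{Gordon}, Tancer \cite{Tancer} and Kegel, Li and Ren \cite{KLR} reduce this cost for groups with undecidable properties by finding shorter presentations. We instead arrange for a single relation to imply all the relations we need.

The starting point is an idea of Kanenobu \cite{Kanenobu}; see also \cite{JKRS}. In a connected sum of twist-spun knots with coprime twisting numbers, suitable powers of the meridian act on one summand at a time. Kanenobu uses this to abelianize all the summands with one relation. We use it to make one relation do the work of four chosen relations, which do not abelianize the group. Those four relations produce many commuting copies of a $2$-generator group, and we store the relators of a presentation in different copies. This last step is in the spirit of the wreath product embeddings of B.~H.~Neumann and H.~Neumann \cite{NN}. The way we get all the copies to commute from a few relations is familiar from presentations of permutational wreath products \cite{Cornulier}. Lemma \ref{lem_lift} borrows the mitosis of Baumslag, Dyer and Heller \cite{BDH}.

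The tube is essential to our argument, and we prove nothing about the groups of $2$-spheres in $S^4$. We also do not expect $15$ to be optimal. A torus of bridge number at most five has a patch number equal to one, and hence has cyclic group.

\begin{question}
Does every finitely presented group embed in the group of a smooth $2$-sphere in $S^4$? What is the least bridge number of a torus as in Corollary \ref{cor_universal}?
\end{question}

\section{Preliminaries}

In this section we describe the groups of the summands of $J$, show how to attach a tube to a bridge trisection, and prepare the group $H$. Throughout, $[a,b]=aba^{-1}b^{-1}$. The letter $t$ denotes a meridian, and $\sigma$ denotes conjugation by $t$, so that $\sigma(a)=tat^{-1}$.

\subsection{Twist-spun knots}

The group of $S_n(K)$ is obtained from the group of $K$ by making $t^n$ central. Its commutator subgroup is the fundamental group of the $n$-fold cyclic branched cover of $K$ \cite{Zeeman}. The group of a connected sum is the free product of the groups of the summands, amalgamated along the meridian.

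For an odd prime $p$, the double branched cover of $T_{2,p}$ is a lens space, and
\[
\pi(S_2(T_{2,p}))=\langle t,u\mid u^p=1,\ tut^{-1}=u^{-1}\rangle .
\]

The trefoil group is $\langle t,a\mid tat=ata\rangle$. If $s=at^{-1}$ and $s_l=\sigma^l(s)$, its relation becomes $s_0s_2=s_1$. So for a prime $q\geq 7$ we have $\pi(S_q(T_{2,3}))=\Lambda_q\rtimes\langle t\rangle$, where
\[
\Lambda_q=\langle s_l,\ l\in\Z/q\mid s_ls_{l+2}=s_{l+1}\rangle,\qquad \sigma(s_l)=s_{l+1}.
\]
The group $\Lambda_q$ is the fundamental group of the Brieskorn sphere $\Sigma(2,3,q)$. For $q\geq 7$ this manifold is closed and aspherical \cite{Milnor}, so $\Lambda_q$ is nontrivial and torsion-free. Define the \defn{longitude}
\[
\lambda=s_1^{-1}s_0s_1s_0^{-1}\in\Lambda_q .
\]

\begin{lemma}\label{lem_longitude}
Let $q\geq 7$ be prime. Then $\Lambda_q$ is perfect, $\lambda$ has infinite order, and $\sigma(\lambda)=\lambda$. Moreover,
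\[
\pi(S_7(T_{2,3}))=\Lambda_7\times\langle t\lambda\rangle .
\]
\end{lemma}

\begin{proof}
Substituting $s_2=s_0^{-1}s_1$ in $\sigma(\lambda)=s_2^{-1}s_1s_2s_1^{-1}$ gives $\sigma(\lambda)=\lambda$. Next, $s_3=s_1^{-1}s_0^{-1}s_1=s_0^{-1}\lambda^{-1}$. Applying $\sigma^3$, we get $s_6=s_3^{-1}\lambda^{-1}=\lambda s_0\lambda^{-1}$. Hence $\sigma^6$ acts on $\Lambda_q$ as conjugation by $\lambda$.

On the abelianization of $\Lambda_q$, both $\sigma^6$ and $\sigma^q$ act trivially. So $\sigma$ does too, and $s_ls_{l+2}=s_{l+1}$ forces $s_l=1$ there. Thus $\Lambda_q$ is perfect. It is generated by $s_0$ and $s_1$, so $\lambda=1$ would make it abelian, and therefore trivial. It follows that $\lambda$ has infinite order.

For $q=7$, the automorphism $\sigma=\sigma^{-6}$ of $\Lambda_7$ is conjugation by $\lambda^{-1}$. So $t\lambda$ is central, which gives the product decomposition.
\end{proof}

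We will use the relation $s_ls_{l+2}=s_{l+1}$ in two ways.

\begin{lemma}\label{lem_fibonacci}
Let $G$ be a group containing elements $s_l$, $l\in\Z/q$, with $s_ls_{l+2}=s_{l+1}$ for all $l$. Let $a\in G$.
\begin{enumerate}
\item If $[a,s_l]$ is independent of $l$, then $a$ commutes with every $s_l$.
\item A subgroup containing every $s_la$ contains $a$ and every $s_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, let $c$ be the common value, so that $as_la^{-1}=cs_l$. Conjugating $s_0s_2=s_1$ by $a$ gives $cs_0cs_2=cs_1=cs_0s_2$. Hence $c=1$. For Part 2, observe that $s_l=(s_{l+1}a)(s_{l+2}a)^{-1}$.
\end{proof}

\subsection{Bridge trisections and tubes}

A \defn{$(b;c_1,c_2,c_3)$-bridge trisection} of $S$ divides $S^4$ into three $4$-balls, meeting pairwise in $3$-balls $B_1,B_2,B_3$ with a common boundary sphere $\Sigma$. The surface meets each $B_i$ in a trivial $b$-strand tangle $T_i$, and meets the $4$-balls in trivial disk systems with $c_1$, $c_2$ and $c_3$ disks. The $c_i$ are the \defn{patch numbers}; when they all equal $c$, we speak of a $(b,c)$-bridge trisection. We use the following facts from \cite{MZ}.
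\begin{itemize}
\item Three trivial tangles whose pairwise unions are unlinks determine a bridge trisected surface, and $\chi(S)=c_1+c_2+c_3-b$. The group $\pi(S)$ is generated by the meridians of any one tangle, and also by the meridians of any one disk system.
\item A surface with a bridge trisection with $b\leq 3$ is unknotted.
\item A twist spin of a $2$-bridge knot has a $(4,2)$-bridge trisection.
\item Under connected sum at a puncture of $\Sigma$, the numbers $b-1$ and $c_i-1$ add.
\end{itemize}

Let $S$ be connected and oriented. To \defn{attach a tube} to $S$ is to surger it along a $3$-dimensional $1$-handle, in such a way that the result is oriented. This raises the genus by one. Its effect on $\pi(S)$ is to identify the meridians at the two ends of the core arc, transported along that arc \cite{Boyle}. The next lemma says that the cost in bridge number does not depend on how complicated the arc is.

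\begin{lemma}\label{lem_tube}
Let $S$ be a connected oriented surface with a $(b;c_1,c_2,c_3)$-bridge trisection, and let $W\in\pi(S)$. One can attach a tube to $S$ so that the resulting surface has group $\pi(S)/\ncl{[t,W]}$ and has a $(b+2;c_1,c_2,c_3)$-bridge trisection.
\end{lemma}

\begin{proof}
Draw a hexagon with vertices $v_1,\dots,v_6$ in a $2$-sphere. Define three tangles by their shadows. The first has the sides $v_1v_2$, $v_3v_4$, $v_5v_6$, and the second has the other three sides. The third has disjoint chords inside the hexagon joining $v_1$ to $v_2$, $v_3$ to $v_6$, and $v_4$ to $v_5$. The nine shadows have disjoint interiors, so the pairwise unions are unlinks. The first two tangles form a knot, and each of the two links involving the third has two components. This is therefore a $3$-bridge trisection of the unknotted sphere.

Take its connected sum, at $v_4$, with the given trisection. We obtain a trisection of $S$ with $b+2$ bridges, whose tangles we call $T_1,T_2,T_3$. The patch numbers of the links $T_3\cup T_1$ and $T_3\cup T_2$ have each gone up by one.

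Let $\delta$ be the strand of $T_3$ joining $v_1$ to $v_2$. For $i=1,2$, let $O_i$ be the component of $T_3\cup T_i$ containing $\delta$. The shadows of $O_1$ bound a bigon in $\Sigma$, and those of $O_2$ bound a quadrilateral with vertices $v_1,v_2,v_3,v_6$. Adding bridge disks to these polygons, we get disks $D_i$ with $\partial D_i=O_i$, each disjoint from the other components of its link. A neighborhood in $B_3$ of the two polygons and the bridge disks is a ball $B'$. It meets $\Sigma$ in a disk, contains $D_1\cap B_3$ and $D_2\cap B_3$, and meets $T_3$ in just the two strands with endpoints among $v_1,v_2,v_3,v_6$. So $B_3$ is a boundary connected sum $B'\,\natural\,B''$, where $B''$ contains a copy of the original third tangle of $S$.

Choose a strand $\delta'$ in $B''$. Join the shadows of $\delta$ and $\delta'$ by an arc in $\Sigma$ missing the other shadows of $T_3$, and push it into $B_3$ to get the core of a band from $\delta$ to $\delta'$. Give the band a half twist if the orientations require it. This band has two properties:
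\begin{enumerate}
\item[(a)] surgery on $T_3$ along the band gives a trivial tangle;
\item[(b)] the band meets $D_1\cup D_2$ only along $\delta$.
\end{enumerate}
Now slide $B'$ around a loop in $\partial B''$ missing the punctures. This gives a diffeomorphism of $(B_3,T_3)$ that is the identity on $B'$. The image of the band still satisfies (a) and (b), and its core has been changed by the loop. Such loops represent every element of $\pi(S)$. So we may choose a band with properties (a) and (b) such that a tube along its core imposes the relation $t=WtW^{-1}$.

Thicken the band in the direction normal to $B_3$ to obtain a $1$-handle, and surger $S$ along it. The new surface meets $B_1$ and $B_2$ as before, and meets $B_3$ in a trivial tangle by (a). In each of the two $4$-balls adjacent to $B_3$, it consists of the old disk system together with a copy of the band, which joins the disk bounded by $O_i$ to another disk. We may take the disk bounded by $O_i$ to be a pushed-in copy of $D_i$. By (b), this disk and the band form a finger that can be retracted. Hence the new disk system is trivial and has one disk fewer. The third disk system is unchanged, and the patch numbers are again $c_1,c_2,c_3$.
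\end{proof}

\subsection{Preparing the group}

Our tube will make the relators of a presentation central, rather than trivial. The following lemma shows that this is sufficient. It uses the Higman--Neumann--Neumann theorem in the form \cite[Theorem IV.3.1]{LS}: every finitely presented group embeds in a finitely presented group generated by two elements of infinite order.

\begin{lemma}\label{lem_lift}
Let $H$ be a finitely presented group, and let $F$ be the free group on $\alpha,\beta$. There are a normal subgroup $N=\ncl{R_1,\dots,R_m}$ of $F$ and a homomorphism $\varphi\colon H\to F/[N,F]$ such that:
\begin{enumerate}
\item $\alpha$ and $\beta$ have infinite order in $F/N$;
\item the composition of $\varphi$ with the projection $F/[N,F]\to F/N$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $H$ in a finitely presented group generated by two elements of infinite order. Amalgamate a copy of $\Lambda_7$ along each generator, identifying the generator with $\lambda$. By Lemma \ref{lem_longitude}, the result is a finitely presented perfect group $P$ containing $H$. Form the HNN extension
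\[
P'=\langle P\times P,\ d\mid d(h,1)d^{-1}=(h,h)\text{ for } h\in P\rangle .
\]
It is finitely presented, so it embeds in a finitely presented group $F/N$ satisfying Part 1.

The group $F/[N,F]$ is a central extension of $F/N$. Taking commutators of lifts of elements of $P\times1$ and $1\times P$ gives a map from $P\times P$ to the center that is a homomorphism in each variable. Since $P$ is perfect, this map is trivial. Thus lifts of $(h,1)$ and $(1,k)$ always commute.

Fix a lift $\hat d$ of $d$. For $h\in P$, choose a lift $\hat h$ of $(h,1)$ and set $\varphi(h)=[\hat d,\hat h]$. This does not depend on the choice of $\hat h$, and it is a lift of $(h,h)(h,1)^{-1}=(1,h)$. In particular $\varphi(k)$ commutes with $\hat h$, so
\[
\varphi(hk)=\hat d\hat h\hat d^{-1}\,\varphi(k)\,\hat h^{-1}=\varphi(h)\varphi(k).
\]
So $\varphi$ is a homomorphism lifting the embedding $h\mapsto(1,h)$. Restrict it to $H$.
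\end{proof}

\section{The relations imposed by one tube}\label{section_tube}

This section proves Theorem \ref{thm_main}. Fix $H$, and let $R_1,\dots,R_m$, $N$ and $\varphi$ be as in Lemma \ref{lem_lift}. Choose an odd prime $p>2m$ and a primitive root $g$ modulo $p$. For the knot $J$ of Theorem \ref{thm_main},
\[
\pi(J)=(U*X*Y*Z)\rtimes\langle t\rangle,
\]
where the free factors are as follows.
\[
\begin{array}{c|c|c|c}
\text{factor}&\text{generators}&\text{order of }\sigma&\text{longitude}\\ \hline
U=\Z/p & u & 2 & \\
X=\Lambda_7 & x_l & 7 & \rho\\
Y=\Lambda_{11} & y_l & 11 & \alpha\\
Z=\Lambda_{13} & z_l & 13 & \beta
\end{array}
\]
We abbreviate $x=x_0$, $y=y_0$ and $z=z_0$. Recall that $\sigma$ inverts $u$ and fixes $\rho$, $\alpha$ and $\beta$. We identify $F$ with the subgroup generated by the longitudes $\alpha$ and $\beta$. For $i\in\Z/p$, call
\[
f^{(i)}=u^ifu^{-i}
\]
the copy of $f$ in \defn{position} $i$. Place the relators in the positions $a_j=g^{2j}$, by setting
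\[
A=R_1^{(a_1)}R_2^{(a_2)}\cdots R_m^{(a_m)} .
\]
Since $p-1\geq 2m$, the $2m$ positions $a_j$ and $ga_j$ are distinct. Define
\[
M_1=\rho u\rho^{-1}u^{-g},\qquad M_2=[A,x],\qquad M_3=[x\,\alpha^{(1)},y],\qquad M_4=[x\,(y\beta)^{(1)},z],
\]
and put
\[
W=M_1M_2M_3M_4,\qquad Q=\pi(J)/\ncl{[t,W]} .
\]
We use the same letters for elements and subgroups of $\pi(J)$ and for their images in $Q$.

\subsection{Separating the summands}

The words $M_i$ have a triangular form. The summands $U,X,Y,Z$ are introduced in this order, and a summand enters an earlier word only through its longitude, which $\sigma$ fixes. This lets us remove the $M_i$ from $W$ one at a time.

\begin{proposition}\label{prop_separate}
We have $Q=\pi(J)/\ncl{M_1,M_2,M_3,M_4}$. In $Q$:
\begin{enumerate}
\item $\rho u\rho^{-1}=u^g$;
\item $X$ commutes with $A$;
\item $Y$ commutes with $x\,\alpha^{(1)}$;
\item $Z$ commutes with $x\,(y\beta)^{(1)}$.
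\end{enumerate}
\end{proposition}

\begin{proof}
We work in $Q$, where $\sigma(W)=W$.

Let $n$ be a multiple of $2\cdot7\cdot 11$. Then $\sigma^n$ fixes $u,x,y,\rho,\alpha$ and $\beta$. So it fixes $M_1$, $M_2$, $M_3$ and $x(y\beta)^{(1)}$. Since it also fixes $W$, we get
\[
M_4=\sigma^n(M_4)=[x(y\beta)^{(1)},z_n].
\]
The integer $n$ takes every value modulo $13$. Part 1 of Lemma \ref{lem_fibonacci} now gives Part 4, and in particular $M_4=1$.

So $W=M_1M_2M_3$. If $n$ is a multiple of $2\cdot 7$, then $\sigma^n$ fixes $M_1$, $M_2$ and $x\alpha^{(1)}$. Hence $M_3=[x\alpha^{(1)},y_n]$. As $n$ takes every value modulo $11$, we obtain Part 3 and $M_3=1$.

So $W=M_1M_2$. If $n$ is even, then $\sigma^n$ fixes $M_1$ and $A$. Hence $M_2=[A,x_n]$ for every value of $n$ modulo $7$. This gives Part 2 and $M_2=1$.

Finally, $W=M_1$, and the equation $\sigma(M_1)=M_1$ reads
\[
\rho u^{-1}\rho^{-1}u^{g}=\rho u\rho^{-1}u^{-g}.
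\]
That is, $\rho u^2\rho^{-1}=u^{2g}$. Raising both sides to the power $(p+1)/2$ gives Part 1 and $M_1=1$.

We have shown that $[t,W]=1$ implies $M_i=1$ for all $i$. The converse is clear.
\end{proof}

\subsection{Commuting copies}

Let $\overline F$ be the image of $F$ in $Q$.

\begin{lemma}\label{lem_copies}
In $Q$, the subgroups $\overline F^{(i)}$ and $\overline F^{(j)}$ commute whenever $i\neq j$. Moreover, $\rho f^{(i)}\rho^{-1}=f^{(gi)}$ for all $f\in\overline F$ and all $i$.
\end{lemma}

\begin{proof}
Let $C_Y$ and $C_Z$ be the centralizers of $Y$ and $Z$ in $Q$. Since $t$ normalizes $Y$ and $Z$, both centralizers are invariant under $\sigma$.

By Proposition \ref{prop_separate}, $C_Y$ contains $x\alpha^{(1)}$. Applying even powers of $\sigma$, we see that it contains $x_l\alpha^{(1)}$ for every $l$. By Part 2 of Lemma \ref{lem_fibonacci}, it contains $X$ and $\alpha^{(1)}$.

Likewise $C_Z$ contains $x(y\beta)^{(1)}$. Applying powers of $\sigma^{22}$, we see that it contains $x_l(y\beta)^{(1)}$ for every $l$. So it contains $X$ and $(y\beta)^{(1)}$. Applying even powers of $\sigma$ to the last element shows that $u^{-1}C_Zu$ contains $y_l\beta$ for every $l$. By the same lemma, $u^{-1}C_Zu$ contains $Y$ and $\beta$. Thus $C_Z$ contains $\alpha^{(1)}$ and $\beta^{(1)}$.

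In particular, $\rho\in X$ lies in both centralizers, and so commutes with $\alpha$ and $\beta$. Together with $\rho u\rho^{-1}=u^g$, this proves the second statement.

Now conjugate by powers of $\rho$. Since $g$ is a primitive root, we find for every $i\neq0$ that $\alpha^{(i)}\in C_Y$ and $\alpha^{(i)},\beta^{(i)}\in C_Z$. Therefore
\[
[\alpha,\alpha^{(i)}]=[\beta,\alpha^{(i)}]=[\beta,\beta^{(i)}]=1\qquad(i\neq0).
\]
Conjugating $[\beta,\alpha^{(-i)}]=1$ by $u^i$ shows that $\alpha$ also commutes with $\beta^{(i)}$. So $\overline F^{(0)}$ commutes with $\overline F^{(i)}$. The first statement follows by conjugating with powers of $u$.
\end{proof}

\begin{proposition}\label{prop_central}
The map $F\to Q$ factors through $F/[N,F]$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_separate}, $\rho\in X$ commutes with $A$. By Lemma \ref{lem_copies}, this says that
\[
R_1^{(a_1)}\cdots R_m^{(a_m)}=R_1^{(ga_1)}\cdots R_m^{(ga_m)} .
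\]
The $2m$ positions here are distinct. So $R_j^{(a_j)}$ is a product of elements in positions other than $a_j$, and hence commutes with $\overline F^{(a_j)}$. Thus every $R_j$ is central in $\overline F$. It follows that the image of $N$ is central in $\overline F$.
\end{proof}

\subsection{A quotient of $Q$}

It remains to see that the tube has not killed too much.

\begin{proposition}\label{prop_model}
There is a homomorphism $\psi$ from $Q$ to a group containing $F/N$ such that the composition $F\to Q\xrightarrow{\psi}\psi(Q)$ is the projection onto $F/N$.
\end{proposition}

\begin{proof}
In this proof $X$, $Y$ and $Z$ denote the groups $\Lambda_7$, $\Lambda_{11}$ and $\Lambda_{13}$ themselves. The elements $\alpha$ and $\beta$ have infinite order in $F/N$ by Lemma \ref{lem_lift}, and in $Y$ and $Z$, respectively, by Lemma \ref{lem_longitude}. So we may form the amalgam
\[
\Gamma=Y*_{\langle\alpha\rangle}(F/N)*_{\langle\beta\rangle}Z,
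\]
which contains $F/N$. As $\sigma$ fixes the longitudes, it extends to an automorphism of $\Gamma$ that is the identity on $F/N$.

Let $\Gamma^{\Z/p}$ be the direct product of copies $\Gamma^{(i)}$ of $\Gamma$, for $i\in\Z/p$. Let $\langle t\rangle\times\langle\rho\rangle\cong\Z^2$ act on $U$ by $tut^{-1}=u^{-1}$ and $\rho u\rho^{-1}=u^g$. The rules
\[
u\colon f^{(i)}\mapsto f^{(i+1)},\qquad \rho\colon f^{(i)}\mapsto f^{(gi)},\qquad t\colon f^{(i)}\mapsto\sigma(f)^{(-i)}
\]
define an action of $U\rtimes\Z^2$ on $\Gamma^{\Z/p}$. Put
\[
E=\Gamma^{\Z/p}\rtimes(U\rtimes\Z^2),\qquad E'=(\Gamma\times X)\rtimes\langle t\rangle,
\]
where, in $E'$, the element $t$ acts by $\sigma$ on both factors.

The subgroup of $E$ generated by $\Gamma^{(0)}$, $\rho$ and $t$ is
\[
C=(\Gamma\times\langle\rho\rangle)\rtimes\langle t\rangle .
\]
The longitude $\rho\in X$ has infinite order and is fixed by $\sigma$. So $C$ is also a subgroup of $E'$, and we may form $E*_CE'$. This group contains $\Gamma=\Gamma^{(0)}$, and hence $F/N$.

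Define $\psi\colon\pi(J)\to E*_CE'$ by sending $t$, $U$, $X$, $Y$ and $Z$ to their namesakes, with $Y$ and $Z$ going into $\Gamma^{(0)}$. This is a homomorphism, because $t$ acts correctly on each of the four factors. It restricts on $F$ to the projection onto $F/N\subset\Gamma^{(0)}$.

We check that $\psi$ kills each $M_i$. The relation $M_1=1$ holds in $E$. Each $R_j$ is trivial in $F/N$, so $\psi(A)=1$ and $\psi(M_2)=1$. The elements $y$ and $z$ lie in $\Gamma^{(0)}$, which commutes with $X$ in $E'$ and with $\Gamma^{(1)}$ in $E$. So $\psi(M_3)=\psi(M_4)=1$. Hence $\psi$ factors through $Q$.
\end{proof}

\begin{theorem}\label{thm_embedding}
The group $H$ embeds in $Q$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_central}, there is a homomorphism
\[
H\xrightarrow{\ \varphi\ }F/[N,F]\longrightarrow Q .
\]
By Proposition \ref{prop_model}, its composition with $\psi$ is the map $H\to F/[N,F]\to F/N$. That map is injective by Lemma \ref{lem_lift}.
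\end{proof}

\begin{corollary}\label{cor_torus}
Attaching one tube to $J$ gives a smooth torus $T\subset S^4$ with $\pi(T)=Q$ and with a $(15,5)$-bridge trisection.
\end{corollary}

\begin{proof}
Each of the four summands of $J$ is a twist-spun $2$-bridge knot, and so has a $(4,2)$-bridge trisection. Their connected sum is a $(13,5)$-bridge trisection of $J$. Apply Lemma \ref{lem_tube} to the element $W$.
\end{proof}

\section{Homology 4-spheres}\label{section_spheres}

We now trade the tube for a surgery on a loop. The point is that a relation which sets $W$ equal to an element commuting with $t$ implies the relation $[t,W]=1$. We keep the notation of Section \ref{section_tube}. Let
\[
J'=J\,\#\,S_7(T_{2,3}),
\]
and let $\lambda$ be the longitude in the copy of $\Lambda_7$ belonging to the new summand.

\begin{lemma}\label{lem_amalgam}
The group $G=\pi(J')/\ncl{t\lambda W}$ is the amalgamated product of $Q$ and $\Lambda_7$ along $t=\lambda^{-1}$. In particular, $G$ is perfect and contains $H$.
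\end{lemma}

\begin{proof}
In $G$, the element $W=\lambda^{-1}t^{-1}$ commutes with $t$. By Proposition \ref{prop_separate}, every $M_i$ is then trivial in $G$. So $W=1$ and $t\lambda=1$. Conversely, these relations imply $t\lambda W=1$. Hence
\[
G=\big(Q*_{\langle t\rangle}\pi(S_7(T_{2,3}))\big)\big/\ncl{t\lambda}.
\]
By Lemma \ref{lem_longitude}, killing $t\lambda$ in the second factor leaves $\Lambda_7$, with $t=\lambda^{-1}$. The element $t$ generates $H_1(Q)\cong\Z$, so it has infinite order in $Q$. Also $\lambda$ has infinite order in $\Lambda_7$. So $G$ is the stated amalgam and contains $Q$. It is perfect because $\Lambda_7$ is perfect and contains the generator of $H_1(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main_sphere}]
Let $V$ be the result of surgery on $J'\subset S^4$, which replaces a neighborhood $S^2\times D^2$ of $J'$ by $B^3\times S^1$. Then $V$ is closed and orientable, $\chi(V)=0$, and $\pi_1(V)=\pi(J')$.

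Choose an embedded loop $\gamma$ in the exterior of $J'$ representing $t\lambda W$. Let $V_\gamma$ be the result of surgery on $\gamma\subset V$, with either framing. Then $\chi(V_\gamma)=2$ and $\pi_1(V_\gamma)=G$. Since $G$ is perfect, Poincar\'e duality gives $H_1(V_\gamma)=H_3(V_\gamma)=0$ and shows that $H_2(V_\gamma)$ is free abelian. Its rank is $\chi(V_\gamma)-2=0$. So $V_\gamma$ is a smooth homology $4$-sphere, and its fundamental group contains $H$ by Lemma \ref{lem_amalgam}.

For the last statement, perform the surgery on $\gamma$ in $S^4$ instead. One of the two framings yields $S^2\times S^2$. The sphere $J'$ survives in this manifold with trivial normal bundle, and the group of its complement is $\pi(J')/\ncl{t\lambda W}=G$.
\end{proof}

\end{document}
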